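\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pd}{\partial}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Inelasticity of the collision of monopoles\\ for the Yang--Mills--Higgs equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study collisions of monopoles for the $SU(2)$ Yang--Mills--Higgs equations in three space dimensions. Suppose that, in one time direction, a solution approaches $N\geq2$ monopoles, antimonopoles or dyons with distinct velocities, with an error $o(|t|^{-1/2})$. In the BPS limit, we show that in the other direction it keeps an energy at least $cR^{-3}$ in the region $|x|>|t|+R$. The collision is thus inelastic, whatever the velocities and the charges. For positive Higgs coupling, the same holds under an explicit condition, satisfied by any two monopoles and by any number of like monopoles. Assuming no rate of convergence, we also show that a collision without radiation can change neither the velocities nor the charges.

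The proofs are gauge invariant. Conservation laws reduce the monopoles to accelerated point charges, and the resulting defect is detected by free Maxwell fields spread over many scales.
\end{abstract}

\section{Introduction}

We consider the $SU(2)$ Yang--Mills--Higgs equations on $\R\times\R^3$,
\begin{equation}\label{eq:YMH}
D_tE-D\times B=[\Phi,\Psi],\qquad D\cdot E=[\Phi,\Psi_0],\qquad
D_t\Psi_0-D\cdot\Psi=\lambda(1-|\Phi|^2)\Phi .
\end{equation}
The connection $A_\mu$ and the Higgs field $\Phi$ take values in $\mathfrak{su}(2)$, identified with $\R^3$ with the vector product $[\cdot,\cdot]$ and the scalar product $\langle\cdot,\cdot\rangle$. We have set
\[
\begin{gathered}
D_\mu=\pd_\mu+[A_\mu,\cdot],\qquad F_{\mu\nu}=\pd_\mu A_\nu-\pd_\nu A_\mu+[A_\mu,A_\nu],\\
E_i=F_{i0},\qquad B_i=\tfrac12\epsilon_{ikl}F_{kl},\qquad \Psi_0=D_t\Phi,\qquad \Psi_i=D_i\Phi .
\end{gathered}
\]
Dots and crosses act on spatial indices, and all products are extended bilinearly to complex vectors. These definitions imply
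\begin{equation}\label{eq:Bianchi}
D_tB+D\times E=0,\qquad D\cdot B=0,\qquad D_t\Psi-D\Psi_0=[\Phi,E].
\end{equation}
The constant $\lambda\geq0$ is the Higgs coupling. The case $\lambda=0$ is the Bogomolny--Prasad--Sommerfield (BPS) limit.

The solitons of \eqref{eq:YMH} are the magnetic monopoles of 't~Hooft \cite{tH} and Polyakov \cite{Po}. Smooth solutions do not form singularities (Eardley and Moncrief \cite{EM}), so that a collision can be followed for all time. In the BPS limit, static monopoles solve an integrable equation, see \cite{AH}, but no such structure is known for the evolution.

\subsection{Monopoles of the Yang--Mills--Higgs equations}

Let $U=(E,B,\Psi_0,\Psi)$ and $V=\frac\lambda4(1-|\Phi|^2)^2$. The symmetric tensor
\begin{equation}\label{eq:T}
\begin{gathered}
T^{00}=e=\tfrac12|U|^2+V,\qquad (T^{0i})_i=p=\langle E\times B\rangle-\langle\Psi_0,\Psi\rangle,\\
T^{ik}=\langle\Psi_i,\Psi_k\rangle-\langle E_i,E_k\rangle-\langle B_i,B_k\rangle+\delta_{ik}\left(\tfrac12|U|^2-|\Psi|^2-V\right)
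\end{gathered}
\end{equation}
satisfies $\pd_\mu T^{\mu\nu}=0$ and $|p|\leq e$. We write $\cT(U)$ for its part quadratic in $U$. The same formulas define $\cT(W)$ for a real-valued field $W\in\R^{10}$.

By a \emph{solution} we mean a smooth solution of \eqref{eq:YMH} on $\R\times\R^3$, with finite energy $\int e\,dx$, such that $1-|\Phi(t)|\in L^6$ for all $t$. The energy is conserved, and $(t,x)\mapsto(-t,-x)$ maps solutions to solutions.

Fix a smooth positive function $h$ on $[0,\infty)$, constant near $0$, such that $rh(r)\leq1$, with equality for $r\geq\frac12$. The vector
\[
n=h(|\Phi|)\Phi
\]
is the direction of $\Phi$, regularized near its zeros. For $|v|<1$, $z\in\C$ and $s\in\R$, let $\gamma=(1-|v|^2)^{-1/2}$ and $r_v(y)=(|y|^2+\gamma^2(v\cdot y)^2)^{1/2}$, and define the Coulomb fields
\begin{equation}\label{eq:Coulomb}
\begin{gathered}
G_{v,z}(y)=\frac{z\gamma\,(y+iv\times y)}{4\pi r_v(y)^3},\qquad \phi_{v,s}(y)=-\frac{s}{4\pi r_v(y)},\\
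U_{v,z,s}=(\operatorname{Re}G_{v,z},\ \operatorname{Im}G_{v,z},\ -v\cdot\nabla\phi_{v,s},\ \nabla\phi_{v,s}).
\end{gathered}
\end{equation}
Here $z=q+ig$ combines the electric and magnetic charges, and $s$ is the scalar charge. The field $U_{v,z,s}$ is odd and homogeneous of degree $-2$. The following classical facts motivate our definitions. They are not used in the proofs.

\medskip
\noindent\textbf{Far field of a monopole (\cite{JT,Hu,JZ,PS}).}
\emph{A 't~Hooft--Polyakov monopole, a BPS monopole of any charge or a BPS dyon, boosted to the velocity $v$, satisfies}
\[
|U(t,x)-U_{v,z,s}(x-vt)\,n|+V^{1/2}\leq K|x-vt|^{-3}\quad\text{for }|x-vt|\geq1,
\]
\emph{with $g\in4\pi\mathbb{Z}\setminus\{0\}$. Moreover, $s=|z|$ if $\lambda=0$, and $s=0$ if $\lambda>0$.}

\subsection{Statement of the problem and physical predictions}

\begin{definition}\label{def:pure}
A solution is a \emph{pure $N$-monopole at $+\infty$} if there exist distinct velocities $v_1,\dots,v_N$ with $|v_j|<1$, charges $z_j\in\C\setminus\{0\}$ and $s_j\in\R$ (with $s_j=0$ if $\lambda>0$), and points $x_j(t)$ with $x_j(t)/t\to v_j$, such that the following holds. Set
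\[
d(t,x)=\min_j|x-x_j(t)|,\qquad U^*(t,x)=\sum_jU_{v_j,z_j,s_j}(x-x_j(t)).
\]
Then, for some constant $K$, some function $\varepsilon\geq0$ and all large $t$,
\begin{equation}\label{eq:pure}
w:=|U-U^*n|+V^{1/2}\leq Kd^{-3}+\varepsilon\quad\text{on }\{d\geq1\},\qquad \lim_{t\to+\infty}\|\varepsilon(t)\|_{L^2}=0.
\end{equation}
It is \emph{strongly pure} if moreover $\|\varepsilon(t)\|_{L^2}=o(|t|^{-1/2})$. The definitions at $-\infty$ are the same.
\end{definition}

This notion is gauge invariant and says nothing about the cores $\{d\leq1\}$. It follows from convergence in the energy space to any superposition $(A',\Phi')$ of boosted monopoles satisfying $w\leq Kd^{-3}$. Indeed, $n$ is a Lipschitz function of $\Phi$, so that in any gauge one may take
\[
\varepsilon=|U-U'|+C(1+d)^{-2}|\Phi-\Phi'|+|V(\Phi)^{1/2}-V(\Phi')^{1/2}|.
\]

A collision is \emph{elastic} if the solution is pure at both $-\infty$ and $+\infty$. We ask two questions. Can monopoles collide elastically? Can they be deflected, or exchange charge, without radiating?

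In Manton's geodesic approximation \cite{Ma82}, slow BPS monopoles move on the space of static solutions and lose no energy. Atiyah and Hitchin \cite{AH} found that they can then scatter at right angles or turn into dyons. Stuart \cite{St} justified the approximation for small speeds, on long but finite time intervals. On the other hand, a formal multipole computation by Manton and Samols \cite{MS} predicts a small loss of energy, of order $|v|^5$; see also Bak and Lee \cite{BL}. Simulations of the full equations \cite{BDSV} also show a small loss.

For point charges in linear electrodynamics, two universal effects are known. A change of the asymptotic velocities leaves a trace in the radiation, called the memory effect \cite{BG,Str}. The Coulomb acceleration at large times produces a further tail, described by the logarithmic soft photon theorem of Laddha, Sahoo and Sen \cite{LS,SS}; see \cite{DR} for dyons. We are not aware of an earlier proof, for \eqref{eq:YMH}, that a collision of monopoles must radiate.

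\subsection{Collision problem for other nonlinear wave equations}

Martel and Merle \cite{MM11} proved inelasticity for the quartic gKdV equation when one soliton is small. Jendrej and Lawrie \cite{JL} proved it for equivariant two-bubble wave maps. The work closest to ours is \cite{MM18}, on the energy critical wave equation in dimension five. There, Martel and Merle construct a two-soliton at $+\infty$, find a dispersive tail in a refined approximate solution, and follow it to $-\infty$ outside a light cone, using the channels of energy of \cite{DKM}. We take from \cite{MM18} the form of the conclusion, and the plan of computing the defect at the pure end and transporting it through the exterior region.

The tools of \cite{MM18} do not carry over directly to \eqref{eq:YMH}. The forces have long range and correct the trajectories logarithmically. Moreover, the field has massive components, and the exterior solution is not a perturbation of a free wave. For the construction of multi-solitons with $1/|x|$ tails in a scalar model, see Kadar \cite{Ka}.

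\subsection{Main results}

Let $\gamma_j=(1-|v_j|^2)^{-1/2}$ and $\gamma_{jk}=\gamma_j\gamma_k(1-v_j\cdot v_k)$, so that $\gamma_{jk}>1$ for $j\neq k$. Set
\begin{equation}\label{eq:a}
a_j=\sum_{k\neq j}\alpha_{jk}(v_j-v_k),\qquad
\alpha_{jk}=\alpha_{kj}=\frac{\gamma_j\gamma_k}{4\pi}\,\frac{\operatorname{Re}(\bar z_jz_k)-\gamma_{jk}s_js_k}{(\gamma_{jk}^2-1)^{3/2}} .
\end{equation}

\begin{theorem}\label{th:1}
Let $N\geq2$ and let $(A,\Phi)$ be a strongly pure $N$-monopole at $+\infty$. If $\lambda>0$, assume that $a_j\neq0$ for some $j$. Then there exist $c,R_0>0$ such that
\begin{equation}\label{eq:th1}
\int_{|x|>|t|+R}\left(|E|^2+|B|^2\right)(t,x)\,dx\geq\frac{c}{R^3}\qquad\text{for all }R\geq R_0,\ t\leq0.
\end{equation}
In particular, the solution is not pure at $-\infty$.
\end{theorem}

By time reversal, a solution which is strongly pure at $-\infty$ emits radiation as $t\to+\infty$. Our second result requires no rate.

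\begin{theorem}\label{th:2}
Let $\lambda\geq0$. Suppose that a solution is a pure $N^\pm$-monopole at $\pm\infty$, with velocities $v_j^\pm$ and charges $z_j^\pm$. Then $N^+=N^-$ and, after relabelling, $v_j^+=v_j^-$ and $z_j^+=z_j^-$ for all $j$.
\end{theorem}

Thus right angle scattering, conversion into dyons and fusion are never elastic.

\begin{remark}
In the BPS limit, Theorem \ref{th:1} has no condition on the velocities or the charges. For $\lambda>0$, note that
\begin{equation}\label{eq:virial}
\sum_ja_j=0,\qquad \sum_ja_j\cdot v_j=\sum_{j<k}\alpha_{jk}|v_j-v_k|^2 .
\end{equation}
Hence, for purely magnetic charges, the condition holds at all velocities if $N=2$, or if all the $g_j$ have the same sign. For arbitrary signs, it holds outside a closed set of velocities of measure zero, because $a_1$ is analytic and unbounded as $v_2\to v_1$.
\end{remark}

\begin{remark}
The power $R^{-3}$ is the one predicted by Larmor's formula for an acceleration of order $t^{-2}$. We do not prove a matching upper bound.
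\end{remark}

\begin{remark}
Theorem \ref{th:1} has two limitations. First, it assumes a rate at one end. The quantity $|t|^{-1/2}$ is the $L^2$ size of the Coulomb field between the monopoles, so the assumption says that the remainder is negligible compared with the field that carries the interaction. Formal expansions suggest a remainder $O(|t|^{-1})$. Without a rate, an elastic collision that preserves all velocities and charges is not excluded. Second, we do not construct solutions which are strongly pure at one end, and we know of no published construction for $N\geq2$. The nonexistence of elastic collisions in this class does not depend on one.
\end{remark}

We now describe the proof. The component of the curvature along $n$, a variant of the abelian field of 't~Hooft \cite{tH}, solves the Maxwell equations with a current that is essentially quadratic in the remainder. In Section \ref{sec:2}, we show that this current is that of $N$ accelerated point charges, up to bounded dipole moments. The accelerations are obtained from the momentum flux far from the cores, an idea going back to Dirac \cite{Di} and to Einstein, Infeld and Hoffmann \cite{EIH}. In Section \ref{sec:3}, we control the current outside a light cone and construct test fields.

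At a single scale, the unknown dipole moments contribute as much as the accelerations. In Section \ref{sec:4}, we therefore use a test field covering all scales from $R$ to $LR$. The accelerations then contribute a nonzero multiple of $\log L$, while the contribution of the dipoles stays bounded. Theorem \ref{th:2} is proved in Section \ref{sec:5}. Two algebraic computations are deferred to the appendices.

\section{Approximation by point charges for large time}\label{sec:2}

The goal of this section is Proposition \ref{pr:motion}. Throughout the paper, $C$ denotes constants which may depend on the solution but not on $t$.

\subsection{Reduction to the Maxwell equations}

Let $\Omega(t)=\{x:|\Phi(t,x)|<\frac12\}$. Since $|\nabla|\Phi||\leq|\Psi|$, the Sobolev inequality gives
\begin{equation}\label{eq:Omega}
\|1-|\Phi(t)|\|_{L^6}+|\Omega(t)|\leq C\qquad\text{for all }t.
\end{equation}
We have $D_\mu n=H\Psi_\mu$, where $H$ is the Jacobian matrix of $\Phi\mapsto h(|\Phi|)\Phi$. This matrix is symmetric and bounded. Outside $\Omega$, we have $|n|=1$ and $Hn=0$. Set
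\[
G=\langle n,E+iB\rangle\in\C^3 .
\]
As $n$ is parallel to $\Phi$, \eqref{eq:YMH} and \eqref{eq:Bianchi} give
\begin{equation}\label{eq:Maxwell}
\pd_tG+i\nabla\times G=-J,\qquad\nabla\cdot G=J^0,\qquad \pd_tJ^0+\nabla\cdot J=0,
\end{equation}
where
\begin{equation}\label{eq:J}
J^0=\langle H\Psi\cdot(E+iB)\rangle,\qquad
J=-\langle H\Psi_0,E+iB\rangle-i\langle H\Psi\times(E+iB)\rangle .
\end{equation}
We regard $\bJ=(J^0,J)$ as a quadratic form $\bJ(U)$, with coefficients depending on $\Phi$.

\begin{claim}\label{cl:J}
For $W\in\R^{10}$ and $\widetilde U=U-Wn$,
\[
|D_\mu n|\leq C(|\widetilde U|+\one_\Omega|W|),\qquad
|\bJ(U)-\bJ(\widetilde U)|\leq C\one_\Omega|W|\,(|\widetilde U|+|W|).
\]
In particular, $|\bJ|\leq C(|\widetilde U|^2+\one_\Omega|W|^2)$ and $|\bJ|\leq Ce$.
\end{claim}

\begin{proof}
Outside $\Omega$, the symmetry of $H$ and $Hn=0$ show that $H\Psi_\mu$ and \eqref{eq:J} do not change when multiples of $n$ are subtracted from the components of $U$. On $\Omega$, we use the boundedness of $H$.
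\end{proof}

\subsection{Concentration of energy and charge}

Assume from now on that the solution is pure at $+\infty$. We write $G_j$, $\phi_j$, $U_j$ for the fields \eqref{eq:Coulomb} with parameters $(v_j,z_j,s_j)$, and we set
\[
\bar U_j(t,x)=U_j(x-v_jt),\qquad \bar U=\sum_j\bar U_j,\qquad \delta_j=\delta(x-v_jt).
\]
Evaluated at $x-v_jt$, these fields are Lorentz transforms of static Coulomb fields, and satisfy
\begin{equation}\label{eq:sources}
\pd_tG_j+i\nabla\times G_j=-z_jv_j\delta_j,\qquad \nabla\cdot G_j=z_j\delta_j,\qquad
(\pd_t^2-\Delta)\phi_j=-s_j\gamma_j^{-1}\delta_j .
\end{equation}
Fix $\eta>0$ with $5\eta<\min_{j\neq k}|v_j-v_k|$ and $\beta:=\max_j|v_j|+2\eta<1$. Let $\chi$ be a smooth radial function with values in $[0,1]$, equal to $1$ for $|y|\leq1$ and to $0$ for $|y|\geq2$. Set
\[
\chi_j(t,x)=\chi\Big(\frac{x-v_jt}{\eta t}\Big),\qquad \cF(t)=\{x:|x-v_jt|\geq\eta t\ \text{ for all }j\}.
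\]
The functions $\pd_\mu\chi_j$ and $1-\sum_j\chi_j$ are supported in $\cF(t)$, and $|\pd_\mu\chi_j|\leq C/t$. We take $t$ so large that $|x_j(t)-v_jt|\leq\eta t/2$. Then $d=|x-x_j(t)|\leq3\eta t$ on the support of $\chi_j$.

\begin{lemma}\label{le:conc}
The following holds.
\begin{itemize}
\item[\rm(i)] If $f$ is bounded, continuous and vanishes at $v_1,\dots,v_N$, then $\int|f(x/t)|\,e\,dx\to0$ as $t\to+\infty$. In particular, $\int_{\cF(t)}e\,dx\to0$.
\item[\rm(ii)] $\int\chi_jJ^0dx\to z_j$ as $t\to+\infty$.
\item[\rm(iii)] Let $(k^0,k)$ be a smooth conserved current such that $|k^0|+|k|\leq Ce$ and $\int\chi_jk^0dx\to\kappa_j$. Then, as $R\to\infty$,
\[
R^3(k^0,k)(Rt,Rx)\to\sum_j\kappa_j(1,v_j)\delta_j\quad\text{in }\mathcal D'(\{t>0\}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:pure}, $\int_{d\geq\rho}e\leq C/\rho+o(1)$ for each $\rho\geq1$. Since $f(x/t)\to0$ uniformly on $\{d\leq\rho\}$, (i) follows.

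Let $\chi^\rho=\chi((x-x_j)/\rho)$. Then $\int|\chi_j-\chi^\rho||J^0|\leq C/\rho+o(1)$. On the support of $\nabla\chi^\rho$, we have $|G-G_j(x-x_j)|\leq C(w+\one_\Omega\rho^{-2}+t^{-2})$. Hence
\[
\int\chi^\rho J^0=-\int G\cdot\nabla\chi^\rho=z_j+O(1/\rho)+o(1).
\]
Letting $t\to+\infty$ and then $\rho\to\infty$, we obtain (ii).

Let $(k_R^0,k_R)$ be the rescaled current, which is bounded in $L^\infty_tL^1_x$, and let $\zeta\in C_c^\infty(\{t>0\})$. The function $\chi_j$ is homogeneous of degree $0$, and $\zeta-\sum_j\zeta(t,v_jt)\chi_j$ vanishes on the lines $x=v_jt$. Thus (i) and dominated convergence give the limit of $k^0_R$. Next, we test the conservation law against $(x-v_jt)\zeta\chi_j$. By (i),
\[
\iint\zeta\chi_j(k_R-v_jk_R^0)=-\iint(x-v_jt)\,k_R^\mu\,\pd_\mu(\zeta\chi_j)\to0 .
\]
Since also $\iint\zeta(1-\sum_j\chi_j)k_R\to0$, (iii) is proved.
\end{proof}

\subsection{Estimates of the remainder}

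In the rest of Section \ref{sec:2}, the solution is strongly pure at $+\infty$.

\begin{lemma}\label{le:rem}
As $t\to+\infty$,
\begin{gather}
\int_{\cF(t)}\left(|U-\bar Un|^2+V+|T-\cT(\bar U)|+|\bJ|\right)dx=o(1/t),\label{eq:far}\\
\int\chi_j(1+|x-x_j|)\,|\bJ|\,dx+\Big|\int\chi_j\,(x-x_j)\,e\,dx\Big|\leq C,\label{eq:near}\\
\int_{|x|\leq t}|\langle\Phi,U\rangle-\bar U|\,dx=o(t).\label{eq:L1}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Proof of \eqref{eq:far}.} On $\cF(t)$, the mean value theorem gives $|U^*-\bar U|\leq o(t)\,d^{-3}$, and $\|d^{-3}\|_{L^2(\cF)}\leq Ct^{-3/2}$. This bounds the first two terms. For the last two, we use $\cT(\bar Un)=|n|^2\cT(\bar U)$, Claim \ref{cl:J}, and the estimates
\[
\|\bar U\|_{L^2(\cF)}\leq Ct^{-1/2},\qquad \int_{\cF\cap\Omega}|\bar U|^2\leq Ct^{-4}.
\]

\emph{Proof of \eqref{eq:near}.} The region $d\leq1$ is controlled by the energy. On $\{1\leq d\leq3\eta t\}$, we have
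\[
\int d\,w^2\leq C+Ct\|\varepsilon\|_{L^2}^2\leq C,\qquad
\int d^{-1}w\leq C+Ct^{1/2}\|\varepsilon\|_{L^2}\leq C,\qquad
\int\one_\Omega d^{-3}\leq C .
\]
Claim \ref{cl:J} with $W=U^*$ now gives the bound on $\bJ$. On the support of $\chi_j$, for $d\geq1$,
\[
\left|e-\tfrac12|U_j(x-x_j)|^2\right|\leq C\left(d^{-2}w+w^2+d^{-2}t^{-2}+\one_\Omega d^{-4}\right),
\]
and the right-hand side, multiplied by $d$, has a bounded integral. It remains to estimate
\[
\int_{d\geq1}\chi_j\,(x-x_j)\,|U_j(x-x_j)|^2dx .
\]
The part $d\leq\eta t/2$, where $\chi_j=1$, vanishes by parity. The rest is at most $C\int_{\eta t/2\leq d\leq3\eta t}d^{-3}\leq C$.

\emph{Proof of \eqref{eq:L1}.} By scaling and the continuity of translations in $L^1_{\rm loc}$, we have $\int_{|x|\leq t}|U^*-\bar U|=o(t)$. By \eqref{eq:Omega}, $\int_{d\leq1}(|\Phi||U|+|U^*|)\leq C$. Since $|\Phi-n|+\one_\Omega\leq C|1-|\Phi||$, we have for $d\geq1$
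\[
|\langle\Phi,U\rangle-U^*|\leq C|1-|\Phi||\,(d^{-2}+\varepsilon)+Kd^{-3}+\varepsilon .
\]
By \eqref{eq:Omega} and H\"older's inequality, the integral of the right-hand side over $\{|x|\leq t,\ d\geq1\}$ is at most $C(t^{1/2}+t^{3/2}\|\varepsilon\|_{L^2})=o(t)$.
\end{proof}

\subsection{Motion of the monopoles}

\begin{proposition}\label{pr:motion}
For each $j$, there exist $m_j>0$ and $C^1$ functions $y_j(t)\in\R^3$, $Y_j(t)\in\C^3$, defined for large $t$, such that $|y_j-x_j|+|Y_j|\leq C$ and
\begin{gather}
\int\chi_j\,(e,p)\,dx\to m_j(1,v_j),\label{eq:mass}\\
\dot y_j=v_j+\frac{c_j}{t}+o(1/t),\qquad c_j=-\frac{a_j}{m_j},\label{eq:law}\\
\int\chi_jJ\,dx=z_j\dot y_j+\dot Y_j+o(1/t).\label{eq:current}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1. Momentum.} Let $T^\sharp=\cT(\bar U)-\cT(\bar U_j)$. Near the support of $\chi_j$, we have $|T^\sharp|\leq Ct^{-2}|x-v_jt|^{-2}$, so that $T^\sharp$ is locally integrable. By Claim \ref{cl:force}, it satisfies there
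\[
\pd_\mu T^{\sharp\,\mu\nu}=-t^{-2}f^\nu\delta_j,
\]
where $(f^0,f)$ is a constant vector with $f-v_jf^0=a_j$. Define
\[
\Theta=\chi_j(T-T^\sharp)+(1-\chi_j)\cT(\bar U_j).
\]
The tensor $\cT(\bar U_j)$ is conserved away from the line $x=v_jt$. Therefore
\begin{equation}\label{eq:Theta}
\pd_\mu\Theta^{\mu\nu}=t^{-2}f^\nu\delta_j+\pd_\mu\chi_j\,(T-\cT(\bar U))^{\mu\nu}.
\end{equation}
Let $P^\nu=\int\Theta^{0\nu}dx$, and note that $P^\nu=\int\chi_jT^{0\nu}dx+O(1/t)$. Since $\Theta=O(|x|^{-4})$ at infinity, we may integrate \eqref{eq:Theta} in $x$. By \eqref{eq:far}, $\dot P^\nu=t^{-2}f^\nu+o(t^{-2})$, and so
\begin{equation}\label{eq:P}
P^\nu=P^\nu_\infty-f^\nu/t+o(1/t).
\end{equation}
Set $m_j=P^0_\infty$. From $|J^0|\leq Ce$ and Lemma \ref{le:conc}(ii), we get $m_j\geq|z_j|/C>0$.

\emph{Step 2. Center of energy.} Let
\[
X=\int(x-v_jt)\,\chi_j\,(T-T^\sharp)^{00}dx=\lim_{\rho\to\infty}\int\chi\Big(\frac{x-v_jt}\rho\Big)(x-v_jt)\,\Theta^{00}dx .
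\]
The two expressions agree because $(1-\chi_j)\cT(\bar U_j)$ is even in $x-v_jt$. By \eqref{eq:near} and the bound on $T^\sharp$,
\begin{equation}\label{eq:X}
X=(x_j-v_jt)P^0+O(1)=o(t).
\end{equation}
We multiply \eqref{eq:Theta}, for $\nu=0$, by $\chi((x-v_jt)/\rho)(x-v_jt)$ and integrate. The Dirac mass does not contribute, and the terms with a derivative on the cutoff are $O(1/\rho)$. Writing $P=(P^1,P^2,P^3)$, we obtain from \eqref{eq:far} and \eqref{eq:P}
\[
\dot X=P-v_jP^0+o(1/t)=P_\infty-m_jv_j-\frac{a_j}t+o(1/t).
\]
By \eqref{eq:X}, this forces $P_\infty=m_jv_j$, which is \eqref{eq:mass}. Set $y_j=v_jt+X/P^0$. Then $|y_j-x_j|\leq C$ by \eqref{eq:X}, and \eqref{eq:law} follows since $X\dot P^0=o(1/t)$.

\emph{Step 3. Current.} Let $Q=\int\chi_jJ^0dx$. By \eqref{eq:far}, $\dot Q=\int J^\mu\pd_\mu\chi_j=o(t^{-2})$. With Lemma \ref{le:conc}(ii), this gives $Q=z_j+o(1/t)$. The dipole moment $Y_j=\int\chi_j\,(x-y_j)\,J^0dx$ is bounded by \eqref{eq:near}, and
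\[
\dot Y_j=\int\chi_jJ\,dx-Q\dot y_j+\int(x-y_j)\,J^\mu\pd_\mu\chi_j\,dx .
\]
The last term is $o(1/t)$ by \eqref{eq:far}. This proves \eqref{eq:current}.
\end{proof}

\subsection{Attraction in the BPS limit}

The next lemma is a dynamical form of Bogomolny's inequality \cite{Bo}. It requires no information on the cores.

\begin{lemma}\label{le:BPS}
If $\lambda=0$, then $m_j=\gamma_js_j$ and $s_j\geq|z_j|$ for all $j$. Consequently, if $N\geq2$, the vectors $a_j$ are not all zero.
\end{lemma}

\begin{proof}
Let $\bJ_\Phi$ be given by \eqref{eq:J} with $H$ replaced by the identity. Then \eqref{eq:Maxwell} holds with $G$, $\bJ$ replaced by $\langle\Phi,E+iB\rangle$, $\bJ_\Phi$. Moreover, since $\lambda=0$,
\[
T^{00}-\sum_iT^{ii}=|\Psi|^2-|\Psi_0|^2=\nabla\cdot\langle\Phi,\Psi\rangle-\pd_t\langle\Phi,\Psi_0\rangle .
\]
By \eqref{eq:L1}, $R^2\langle\Phi,U\rangle(Rt,Rx)\to\bar U$ in $L^1_{\rm loc}(\{|x|<t\})$. Differentiating and using \eqref{eq:sources}, we find in this cone
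\[
R^3\Big(T^{00}-\sum_iT^{ii}\Big)(Rt,Rx)\to\sum_j\frac{s_j}{\gamma_j}\delta_j,\qquad
R^3\bJ_\Phi(Rt,Rx)\to\sum_jz_j(1,v_j)\delta_j .
\]
On the other hand, \eqref{eq:mass} and Lemma \ref{le:conc}(iii) give
\[
R^3T(Rt,Rx)\to\sum_jm_j\,(1,v_j)\otimes(1,v_j)\,\delta_j .
\]
Comparing traces, we obtain $m_j=\gamma_js_j$.

We have $|J_\Phi^0|\leq|\Psi||E+iB|\leq T^{00}$ pointwise. Since $\bJ_\Phi$ is a four-vector and $T$ a tensor, the same inequality in the frame of velocity $v=v_j$ reads
\[
\gamma_j|J^0_\Phi-v\cdot J_\Phi|\leq\gamma_j^2\left(T^{00}-2v^iT^{0i}+v^iv^kT^{ik}\right).
\]
In the limit, it gives $|z_j|/\gamma_j\leq m_j/\gamma_j^2$, that is, $|z_j|\leq s_j$. Hence $\operatorname{Re}(\bar z_jz_k)\leq s_js_k<\gamma_{jk}s_js_k$ for $j\neq k$. All the $\alpha_{jk}$ are thus negative, and we conclude by \eqref{eq:virial}.
\end{proof}

For two like BPS monopoles with small relative speed, this is the velocity dependent attraction found by Manton \cite{Ma85}.

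\section{Preliminary results on radiation}\label{sec:3}

\subsection{The current outside a light cone}

Our test fields decay like $1/|t|$, so that a uniform $L^1$ bound on $J$ would lose a logarithm. We recover it from the energy flux through light cones. As in \cite{EM}, the point is that each nonlinear term has a factor controlled by this flux.

\begin{proposition}\label{pr:ext}
Let $t_0\in\R$, $\rho\geq1$, $\Lambda\geq1$ and $r(t)=\rho+t_0-t$. Suppose either that $W=0$, or that $W=\bar U$ and $0\leq t_0\leq\rho$. Set
\[
\cE_0=\int_{|x|\geq\rho}\left(|U-Wn|^2+V\right)(t_0,x)\,dx .
\]
Then, with $C$ independent of $t_0$, $\rho$ and $\Lambda$,
\begin{equation}\label{eq:ext}
\int_{-\infty}^{t_0}\int_{r(t)\leq|x|\leq r(t)+\Lambda\rho}\frac{\rho}{r(t)}\,|J|\,dx\,dt\leq C\Lambda^{1/2}\left(\rho\,\cE_0+\rho^{-3}\right).
\end{equation}
\end{proposition}

\begin{proof}
We work in the region $t\leq t_0$, $|x|\geq r(t)$. If $W=\bar U$, then $r(t)\geq|t|$. In both cases, $W$ therefore solves the free Maxwell and wave equations in this region, and $|W|\leq Cr(t)^{-2}$.

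\emph{Step 1. Energy estimate.} Let $\widetilde U=U-Wn=(\widetilde E,\widetilde B,\widetilde\Psi_0,\widetilde\Psi)$. Since $[\Phi,n]=0$, the following equations hold up to errors bounded by $C|W|\sum_\mu|D_\mu n|$:
\begin{align*}
D_t\widetilde E&=D\times\widetilde B+[\Phi,\widetilde\Psi],& D_t\widetilde B&=-D\times\widetilde E,\\
D_t\widetilde\Psi&=D\widetilde\Psi_0+[\Phi,\widetilde E],& D_t\widetilde\Psi_0&=D\cdot\widetilde\Psi+\lambda(1-|\Phi|^2)\Phi .
\end{align*}
Set $\tilde e=\frac12|\widetilde U|^2+V$ and $\tilde p=\langle\widetilde E\times\widetilde B\rangle-\langle\widetilde\Psi_0,\widetilde\Psi\rangle$. In the energy identity, the two brackets cancel. If $\lambda>0$, then all the $s_j$ vanish, so that $\widetilde\Psi_0=\Psi_0$ and the potential term cancels $\pd_tV$. By Claim \ref{cl:J},
\begin{equation}\label{eq:rel}
|\pd_t\tilde e+\nabla\cdot\tilde p|\leq Cr(t)^{-2}\left(\tilde e+\one_\Omega\,r(t)^{-4}\right).
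\end{equation}
Let $\theta=-x/|x|$ and $\widetilde G=\widetilde E+i\widetilde B$. Expanding the squares, one checks that
\begin{equation}\label{eq:flux}
\tilde e_\theta:=\tilde e-\theta\cdot\tilde p\geq\tfrac12|\widetilde\Psi+\theta\widetilde\Psi_0|^2+\tfrac14|\widetilde G-i\theta\times\widetilde G|^2 .
\end{equation}
For $\ell\geq0$, we integrate \eqref{eq:rel} over $\{t_1\leq t\leq t_0,\ |x|\geq r(t)+\ell\}$. There is no term from spatial infinity, since $|\tilde p|\leq\tilde e$ and $\tilde e$ is integrable. By \eqref{eq:Omega}, the bound $\int_{-\infty}^{t_0}r^{-2}dt\leq1$ and Gronwall's lemma,
\begin{equation}\label{eq:energy}
\sup_{t\leq t_0}\int_{|x|\geq r(t)}\tilde e\,dx+\sup_{\ell\geq0}\int_{-\infty}^{t_0}\int_{|x|=r(t)+\ell}\tilde e_\theta\,dS\,dt\leq C\cE_1,\qquad \cE_1=\cE_0+\rho^{-5}.
\end{equation}

\emph{Step 2. Structure of the current.} From \eqref{eq:J},
\[
-J(\widetilde U)=\langle H\widetilde\Psi_0,\widetilde G-i\theta\times\widetilde G\rangle+i\langle H(\widetilde\Psi+\theta\widetilde\Psi_0)\times\widetilde G\rangle .
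\]
Thus, by \eqref{eq:flux} and Claim \ref{cl:J},
\[
|J|\leq C\tilde e^{1/2}\tilde e_\theta^{1/2}+C\one_\Omega\left(r^{-2}\tilde e^{1/2}+r^{-4}\right).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:energy}, the first term contributes to \eqref{eq:ext} at most
\[
C\Big(\cE_1\int_{-\infty}^{t_0}\frac{\rho^2}{r(t)^2}dt\Big)^{1/2}(\Lambda\rho\,\cE_1)^{1/2}=C\Lambda^{1/2}\rho\,\cE_1 .
\]
By \eqref{eq:Omega}, the second contributes at most $C(\rho^{-1}\cE_1^{1/2}+\rho^{-3})\leq C(\rho\,\cE_1+\rho^{-3})$.
\end{proof}

\subsection{A family of free Maxwell fields}

We call a polynomial map $b:\R^3\to\C^3$ a \emph{polarization} if $b(\omega)+i\omega\times b(\omega)=0$ on $S^2$.

\begin{lemma}\label{le:Z}
Let $b$ be a polarization, and let $\psi\in C_c^\infty(\R)$ be supported in $[-\ell,\ell]$, with $\int u^k\psi(u)\,du=0$ for $0\leq k\leq\deg b$. Set
\begin{equation}\label{eq:Z}
Z(t,x)=\int_{S^2}\psi(t-\omega\cdot x)\,b(\omega)\,d\omega .
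\end{equation}
Then $Z$ is supported in $\{||x|-|t||\leq\ell\}$ and, with $C$ depending only on $b$,
\begin{equation}\label{eq:Zbounds}
|Z|\leq C\|\psi\|_{L^\infty}\min\Big(1,\frac{\ell}{|x|},\frac{\ell}{|t|}\Big),\qquad \|Z(t)\|_{L^2}\leq C\|\psi\|_{L^\infty}\ell^{3/2}.
\end{equation}
If the solution is pure at $+\infty$, then for all $t$,
\begin{equation}\label{eq:pairing}
\int G(t)\cdot Z(t)\,dx=\lim_{t_1\to+\infty}\int_t^{t_1}\!\!\int J\cdot Z\,dx\,dt' .
\end{equation}
\end{lemma}

\begin{proof}
In spherical coordinates with axis $x$,
\[
Z(t,x)=\frac1{|x|}\int_{t-|x|}^{t+|x|}\psi(u)\,\tilde b\Big(\frac{t-u}{|x|}\Big)du,
\]
where $\tilde b$, the integral of $b$ over the azimuth, is a polynomial of degree at most $\deg b$. If $|x|<|t|-\ell$, the interval of integration misses the support of $\psi$. If $|x|>|t|+\ell$, it contains this support, and the moment conditions give $Z=0$. The bounds \eqref{eq:Zbounds} follow from the same formula and the support property.

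Since $b$ is a polarization, $\pd_tZ=i\nabla\times Z$. Hence \eqref{eq:Maxwell} gives $\frac d{dt}\int G\cdot Z=-\int J\cdot Z$. For large $t$, the support of $Z(t)$ lies in $\cF(t)$, so that $\int G\cdot Z\to0$ by Lemma \ref{le:conc}(i).
\end{proof}

The following lemma shows that monopoles with distinct velocities cannot cancel each other's radiation. It is proved in Appendix \ref{sec:B}.

\begin{lemma}\label{le:alg}
Let $v_1,\dots,v_N$ be distinct, with $|v_j|<1$, and let $S_0\in\C^3$. For each $j$, let $\ell_j$ be either a complex constant or a complex multiple of a real linear form on $\R^3$. Set
\[
S(\omega)=S_0+\sum_j\frac{\ell_j(\omega)}{1-\omega\cdot v_j}\,v_j .
\]
If $\int_{S^2}b\cdot S\,d\omega=0$ for every polarization $b$, then $\ell_j=0$ whenever $v_j\neq0$.
\end{lemma}

\section{Proof of Theorem \ref{th:1}}\label{sec:4}

\emph{1. Choice of the test field.} By assumption if $\lambda>0$, and by Lemma \ref{le:BPS} if $\lambda=0$, the $a_j$ are not all zero. Their sum vanishes, so at least two of them are nonzero. Hence there is an index $j$ with $c_j\neq0$ and $v_j\neq0$. By Lemma \ref{le:alg}, we can fix a polarization $b$ such that
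\begin{equation}\label{eq:sigma}
\sigma:=\sum_jz_j\int_{S^2}b(\omega)\cdot\Big(c_j+\frac{\omega\cdot c_j}{1-\omega\cdot v_j}\,v_j\Big)d\omega\neq0 .
\end{equation}
Fix a smooth function $\varphi$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[3,\infty)$, such that $\int_0^\infty u^k\varphi\,du=0$ for $0\leq k\leq\deg b$. It is obtained by adding a suitable function supported in $(2,3)$ to a cutoff function. For $L\geq2$ and $R$ large, set
\[
\psi(u)=\varphi\Big(\frac u{LR}\Big)-\varphi\Big(\frac uR\Big)\quad(u\geq0),\qquad \psi(u)=0\quad(u\leq0).
\]
Then $\psi$ is smooth, supported in $[R,3LR]$ and bounded independently of $L$ and $R$, and its moments up to order $\deg b$ vanish. By Frullani's formula,
\begin{equation}\label{eq:Frullani}
\int_0^\infty\psi(u)\,\frac{du}u=\log L .
\end{equation}
Define $Z$ by \eqref{eq:Z}. Lemma \ref{le:Z} applies with $\ell=3LR$, and in addition
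\begin{equation}\label{eq:supp}
Z(t,x)=0\quad\text{if }|x|\leq R-t .
\end{equation}
Below, $C$ and $O(1)$ are independent of $L$ and $R$, while $o_R(1)$ tends to $0$ as $R\to\infty$ with $L$ fixed.

In the cone $|x|\leq\beta t$, we have $t-\omega\cdot x\geq(1-\beta)t$. Thus $Z$ vanishes there unless $R/2\leq t\leq CLR$, and
\begin{equation}\label{eq:zeta}
\sup_{|x|\leq\beta t}|\nabla_{t,x}Z|\leq\zeta(t):=\frac CR\one_{t\leq CR}+\frac C{LR}\one_{t\leq CLR},\qquad\int_0^\infty\zeta\,dt\leq C .
\end{equation}

\emph{2. Contribution of the monopoles.} Let $Z_j(t)=Z(t,y_j(t))$ for $t\geq R/4$. The ball $|x|\leq\beta t$ contains $y_j(t)$ and the support of $\chi_j(t)$. By \eqref{eq:near} and \eqref{eq:zeta},
\[
\int\chi_j|J|\,|Z-Z_j|\,dx\leq C\zeta(t).
\]
The function $Z_j$ is bounded, is supported in $[R/2,CLR]$, and satisfies $|\dot Z_j|\leq C\zeta$. Hence
\[
\Big|\int\dot Y_j\cdot Z_j\,dt\Big|=\Big|\int Y_j\cdot\dot Z_j\,dt\Big|\leq C,\qquad \int o(1/t)\,|Z_j|\,dt=o_R(1).
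\]
By \eqref{eq:current}, it follows that
\[
\int_{R/4}^\infty\int\chi_jJ\cdot Z\,dx\,dt=z_j\int_{R/4}^\infty\dot y_j\cdot Z_j\,dt+O(1)+o_R(1).
\]
For fixed $\omega$, we use the variable $u=t-\omega\cdot y_j(t)$. It increases with $t$, is less than $R$ at $t=R/4$, and satisfies $u/t\to1-\omega\cdot v_j$. By \eqref{eq:law}, uniformly in $\omega$,
\[
\dot y_j\frac{dt}{du}=\frac{\dot y_j}{1-\omega\cdot\dot y_j}
=\frac{v_j}{1-\omega\cdot v_j}+\frac1u\Big(c_j+\frac{\omega\cdot c_j}{1-\omega\cdot v_j}\,v_j\Big)+o(1/u).
\]
The constant term does not contribute, since $\int\psi=0$. From \eqref{eq:sigma} and \eqref{eq:Frullani}, we obtain
\begin{equation}\label{eq:main}
\sum_j\int_{R/4}^\infty\int\chi_jJ\cdot Z\,dx\,dt=\sigma\log L+O(1)+o_R(1).
\end{equation}

\emph{3. Contribution of the remainder for $t\geq R/4$.} By \eqref{eq:far} and \eqref{eq:Zbounds},
\begin{equation}\label{eq:err1}
\int_{R/4}^\infty\int_{\cF(t)}|J||Z|\,dx\,dt\leq\int_{R/4}^\infty o(1/t)\,\frac{CLR}t\,dt=o_R(1).
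\end{equation}

\emph{4. Contribution of the times $t\leq R/4$.} We apply Proposition \ref{pr:ext} with $t_0=R/4$, $\rho=3R/4$, $\Lambda=4L$ and $W=\bar U$, so that $r(t)=R-t$. By \eqref{eq:supp} and Lemma \ref{le:Z}, for $t\leq t_0$ the field $Z$ is supported in $r(t)\leq|x|\leq r(t)+\Lambda\rho$, and $|Z|\leq CL\rho/r(t)$. Since $\{|x|\geq\rho\}\subset\cF(t_0)$, \eqref{eq:far} gives $\rho\,\cE_0=o_R(1)$. Therefore
\begin{equation}\label{eq:err2}
\int_{-\infty}^{R/4}\int|J||Z|\,dx\,dt=o_R(1).
\end{equation}

\emph{5. Conclusion.} By \eqref{eq:pairing} and \eqref{eq:main}--\eqref{eq:err2}, there is a constant $C_0$, independent of $L$ and $R$, such that
\[
\sup_{t\leq0}\Big|\int G(t)\cdot Z(t)\,dx-\sigma\log L\Big|\leq C_0+o_R(1).
\]
We fix $L$ with $|\sigma|\log L\geq C_0+2$, and then $R_0$ such that the last term is at most $1$ for $R\geq R_0$. By \eqref{eq:supp} and \eqref{eq:Zbounds}, for all $t\leq0$ and $R\geq R_0$,
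\[
1\leq\Big|\int G(t)\cdot Z(t)\,dx\Big|\leq C(LR)^{3/2}\,\|G(t)\|_{L^2(|x|>|t|+R)} .
\]
Since $|G|^2\leq|E|^2+|B|^2$, this proves \eqref{eq:th1}. If the solution were pure at $-\infty$, Lemma \ref{le:conc}(i) at that end would give $\int_{|x|>|t|}e\to0$ as $t\to-\infty$, a contradiction. \qed

\section{Proof of Theorem \ref{th:2}}\label{sec:5}

Lemma \ref{le:conc} uses no rate, and it holds at $-\infty$ with the same proof.

\medskip
\emph{1. Limit of the rescaled current.} The currents $\bJ_R(t,x)=R^3\bJ(Rt,Rx)$ are bounded in $L^\infty_tL^1_x$, so that no mass concentrates on $\{t=0\}$. By Lemma \ref{le:conc}(ii) and (iii),
\begin{equation}\label{eq:limit}
\bJ_R\to\sum_\pm\sum_jz_j^\pm(1,v_j^\pm)\,\delta(x-v_j^\pm t)\,\one_{\pm t>0}\quad\text{in }\mathcal D'(\R\times\R^3).
\end{equation}
The limit is conserved, and hence
\begin{equation}\label{eq:total}
\sum_jz_j^+=\sum_jz_j^- .
\end{equation}

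\emph{2. Absence of radiation.} Let $b$ be a polarization. Choose $\psi$ as in Lemma \ref{le:Z}, with $\ell=1$ and $\int_0^1\psi=1$, so that $\int_{-1}^0\psi=-1$. Define $Z$ by \eqref{eq:Z}, and let $Z_R(t,x)=Z(t/R,x/R)$. Purity at $-\infty$ gives $\int G\cdot Z_R\,dx\to0$ as $t\to-\infty$. By \eqref{eq:pairing},
\begin{equation}\label{eq:zero}
\int_{-\infty}^{+\infty}\!\!\int J_R\cdot Z\,dx\,dt=\frac1R\int_{-\infty}^{+\infty}\!\!\int J\cdot Z_R\,dx\,dt=0 .
\end{equation}
Fix $\tau\geq2$ with $(1-|v_j^\pm|)\tau>1$ for all $j$. We apply Proposition \ref{pr:ext} with $W=0$, $t_0=-\tau R$, $\rho=(\tau-1)R$ and $\Lambda=2$, so that $r(t)=|t|-R$. By Lemma \ref{le:conc}(i), $\cE_0\to0$ as $R\to\infty$. Thus
\[
\int_{-\infty}^{-\tau}\int|J_R||Z|\,dx\,dt\leq\frac CR\left(\rho\,\cE_0+\rho^{-3}\right)\to0 .
\]
By time reversal, the same holds for the integral over $t\geq\tau$. Moreover, $Z(t,v_j^\pm t)=0$ for $|t|\geq\tau$. We may therefore use \eqref{eq:limit} to pass to the limit in \eqref{eq:zero}, and we find
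\[
\int_{S^2}b(\omega)\cdot\Big(\sum_j\frac{z_j^+v_j^+}{1-\omega\cdot v_j^+}-\sum_j\frac{z_j^-v_j^-}{1-\omega\cdot v_j^-}\Big)d\omega=0 .
\]

\emph{3. Conclusion.} We group the terms with equal velocities and apply Lemma \ref{le:alg} with constants $\ell_j$. It shows that each nonzero velocity carries the same charge at $+\infty$ as at $-\infty$, a velocity which does not occur being given the charge $0$. By \eqref{eq:total}, the same is true for the velocity $0$. Since all the $z_j^\pm$ are nonzero, the theorem follows. \qed

\appendix

\section{Appendix -- Identities on Coulomb fields}\label{sec:A}

\begin{claim}\label{cl:force}
Let $T^\sharp=\cT(\bar U)-\cT(\bar U_j)$. For $t>0$, away from the lines $x=v_kt$ with $k\neq j$, we have $\pd_\mu T^{\sharp\,\mu\nu}=-t^{-2}f^\nu\delta_j$, where $(f^0,f)$ is constant and $f-v_jf^0=a_j$.
\end{claim}

\begin{proof}
Consider smooth fields such that $\pd_tG+i\nabla\times G=-k$, $\nabla\cdot G=k^0$ and $(\pd_t^2-\Delta)\phi=-\varsigma$. Their tensor $\cT$ satisfies the classical identities
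\[
-\pd_\mu\cT^{\mu0}=\operatorname{Re}(\bar k\cdot G)+\varsigma\,\pd_t\phi,\qquad
-(\pd_\mu\cT^{\mu i})_i=\operatorname{Re}(\bar k^0G-i\bar k\times G)-\varsigma\nabla\phi .
\]
Their polarized versions remain true when one field is a distribution and the other is smooth. We apply them to $\bar U_j$ and to $\sum_{k\neq j}\bar U_k$, which is smooth and has no source in the region considered. By \eqref{eq:sources} and homogeneity, the divergence has the stated form, with
\begin{align*}
f^0&=\sum_{k\neq j}\left[\operatorname{Re}(\bar z_j\,v_j\cdot G_k)-s_j\gamma_j^{-1}v_k\cdot\nabla\phi_k\right](v_j-v_k),\\
f&=\sum_{k\neq j}\left[\operatorname{Re}\big(\bar z_j(G_k-iv_j\times G_k)\big)-s_j\gamma_j^{-1}\nabla\phi_k\right](v_j-v_k).
\end{align*}
Fix $k$, and let $\xi=v_j-v_k$, $r=r_{v_k}(\xi)$ and $\Gamma=\xi+iv_k\times\xi$. Then
\[
v_j\cdot\Gamma=v_j\cdot\xi,\qquad \Gamma-iv_j\times\Gamma=(1-v_j\cdot v_k)\,\xi+(v_j\cdot\xi)\,v_k ,
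\]
so that $\Gamma-iv_j\times\Gamma-(v_j\cdot\Gamma)v_j=\gamma_j^{-2}\xi$. Next, at the point $\xi$,
\[
\nabla\phi_k=\frac{s_k}{4\pi r^3}\left(\xi+\gamma_k^2(v_k\cdot\xi)v_k\right),\qquad
\nabla\phi_k-(v_k\cdot\nabla\phi_k)\,v_j=\frac{s_k}{4\pi r^3}\,\gamma_k^2(1-v_j\cdot v_k)\,\xi .
\]
The term of index $k$ in $f-v_jf^0$ is therefore
\[
\frac{\gamma_k}{4\pi\gamma_j^2r^3}\left(\operatorname{Re}(\bar z_jz_k)-\gamma_{jk}s_js_k\right)\xi .
\]
Since $r^2=|\xi|^2+\gamma_k^2(v_k\cdot\xi)^2=\gamma_j^{-2}(\gamma_{jk}^2-1)$, this equals $\alpha_{jk}\xi$.
\end{proof}

\section{Appendix -- Proof of Lemma \ref{le:alg}}\label{sec:B}

For $\omega,\xi\in\C^3$, let $\Pi_\omega\xi=\xi-(\omega\cdot\xi)\omega+i\omega\times\xi$. If $q$ is any polynomial map, then $b=q-(\omega\cdot q)\omega-i\omega\times q$ is a polarization, and $b\cdot S=q\cdot\Pi_\omega S$. Polynomials are dense in $C(S^2)$, so the assumption gives $\Pi_\omega S(\omega)=0$ on $S^2$. Thus the polynomial map
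\[
M(\omega)=\prod_k(1-\omega\cdot v_k)\ \Pi_\omega S(\omega)
\]
vanishes on $S^2$. Its components are then divisible by $\omega\cdot\omega-1$, and $M$ vanishes at every $\omega\in\C^3$ such that $\omega\cdot\omega=1$.

Fix $j$ with $v_j\neq0$. For a real unit vector $\nu$ orthogonal to $v_j$, let
\[
\omega=\frac{v_j}{|v_j|^2}+i\left(|v_j|^{-2}-1\right)^{1/2}\nu ,\qquad\text{so that}\quad\omega\cdot\omega=1,\quad\omega\cdot v_j=1 .
\]
The equality $\omega\cdot v_k=1$ means that $v_k\cdot v_j=|v_j|^2$ and $v_k\cdot\nu=0$. For $k\neq j$, it holds for at most two values of $\nu$, because $v_k\neq v_j$. For all remaining $\nu$, the identity $M(\omega)=0$ reduces to $\ell_j(\omega)\,\Pi_\omega v_j=0$. Since $v_j\cdot\Pi_\omega v_j=|v_j|^2-1\neq0$, we get $\ell_j(\omega)=0$ for all but finitely many $\nu$.

If $\ell_j$ is constant, it is therefore zero. If $\ell_j(\omega)=z\,\omega\cdot c$ with $z\neq0$ and $c\in\R^3$, the real and imaginary parts of $\omega\cdot c=0$ give $v_j\cdot c=0$, and $\nu\cdot c=0$ for all but finitely many $\nu$. Hence $c=0$. \qed

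\end{document}
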